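\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\Load}{\mathsf{Load}}
\newcommand{\Mean}{\mathsf{Mean}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Quant}{\mathsf{Quant}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Some}{\mathsf{Some}}
\newcommand{\Run}{\mathsf{Run}}

\title{Determinacy, Decidability and Undecidability of Parity\\ Games with Delayed Observation on Both Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We study stochastic parity games in which both players have partial observation, but everything that happens is announced a fixed number of rounds later.
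For priorities $0,1,2$, either player $1$ wins almost-surely with finite memory or player $2$ wins positively, and one can decide which.
In particular, positive winning in B\"uchi games is decidable under bounded delay.
Our main result is that one more priority makes almost-sure winning undecidable, even with deterministic transitions and a delay of one round.
With priorities $0,\dots,2r+1$ the problem is $\Pi^0_{2r+1}$-hard, so for general parity conditions it is at least as hard as first-order arithmetic.
\end{abstract}

\section*{Introduction}

We prove one decidability result and one undecidability result about stochastic games with signals in which information arrives late but is never lost.
The players act simultaneously and receive private signals. After a fixed \emph{delay}, the actions, signals and state of each round are announced to both of them.
Player $1$ wins if the largest priority seen infinitely often is even.
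We ask whether a player can win \emph{almost-surely}, that is with probability $1$, or \emph{positively}, that is with non-zero probability, against every strategy of the opponent.
Strategies may use randomization and unbounded memory.

Bertrand, Genest and Gimbert~\cite{bgg08,bgg17} solved these questions for reachability under arbitrary signals, and solved almost-sure winning for B\"uchi conditions.
Positive winning for B\"uchi conditions is undecidable, already for a single blind player~\cite{bbg}, and~\cite{bgg08} closes by asking for subclasses of games that escape this result.
At the other extreme, when there is no delay, de Alfaro and Henzinger~\cite{dah} solved the questions for all parity conditions.
Bounded delay is the natural first step away from their model.
It leaves no room for probabilistic automata, since a one-player game with delay is a finite Markov decision process.

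Our first result (Theorem~\ref{theo:dec}) gives a subclass of the kind requested in~\cite{bgg08}.
Under any bounded delay and with priorities $0,1,2$, either player $1$ wins almost-surely or player $2$ wins positively, and the alternative is decidable.
This covers both winning modes for B\"uchi and for co-B\"uchi conditions.
Under arbitrary signals, both the determinacy and the decidability fail for co-B\"uchi conditions~\cite{bgg17,bbg}.

Our second and main result (Theorem~\ref{theo:undec}) is that the theorem of de Alfaro and Henzinger does not survive a delay of one round.
With priorities $0,\dots,2r+1$, almost-sure winning is $\Pi^0_{2r+1}$-hard.
This holds for games without chance moves, in which a player knows everything except the last action of the opponent.
For comparison, emptiness of probabilistic B\"uchi automata lies at the second level of the arithmetical hierarchy~\cite{csv}.
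So two players who are one round late pose a strictly harder problem than that of one player who sees nothing.
The reduction stores numbers in the probabilities with which a player randomizes, and each new priority provides one more quantifier.

Games with a fixed information lag go back to Scarf and Shapley~\cite{ss}, and Shmaya~\cite{shmaya} proved that they have a value for Borel winning sets.
Fr\"anzle, Kr\"oger, Winter and Zimmermann~\cite{fkwz} treat sure winning under delay and show that randomization changes the picture.
Decidability for parity conditions is known for \emph{finite-memory} strategies against a better informed opponent~\cite{cdnv,cd}.
For unrestricted strategies, the closest work is that of Belly et al.~\cite{belly}. They decide priorities $0,1,2$ for one player to whom the state is revealed infinitely often, and show that their revelation conditions do not give decidability for games.

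Several of our tools are borrowed.
Beliefs, and positive strategies that play at random before switching, come from~\cite{bgg08}.
Trading a delay for commitments comes from~\cite{ss,nmt}, and our weights are the sequence form of~\cite{kms}.
The distinction between bounded and vanishing ratios of probabilities comes from~\cite{dah}.
Repeating a test until it is conclusive goes back to~\cite{freivalds}, and summable errors are used as in~\cite{bbg}.

\section{Parity games with delayed observation on both sides}

\subsection{Notations}

A game has finite sets $K$ of states, $I$ and $J$ of actions, and $C$ and $D$ of signals. It also has a known initial state, a priority in $\NN$ for each state, and a delay $\delta\in\NN$.
In state $k$, player $1$ (she) chooses $i\in I$ and player $2$ (he) simultaneously chooses $j\in J$.
With rational probability $p(c,d,l\mid k,i,j)$ they receive the signals $c$ and $d$ respectively, and the game moves to $l$.
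A signal determines the action just played by its recipient.
The tuple $(i,j,c,d,l)$ is the \emph{record} of the round.
At the end of round $n>\delta$, both players are also told the record of round $n-\delta$.

Storing the last $\delta$ records in the state turns such a game into a game with signals in the sense of~\cite{bgg08}.
For $\delta=0$ we get the concurrent games of~\cite{dah}.
A game is \emph{bare} if its transitions are deterministic and each signal consists only of its recipient's action.

A strategy maps everything a player has been told to a distribution on actions.
By Kuhn's theorem, a strategy may equivalently be described with a private memory that is updated at random.
It has \emph{finite memory} if this memory can be taken finite.

\subsection{Winning almost-surely or positively}

Player $1$ wins a play if the largest priority occurring infinitely often is even, and player $2$ wins it otherwise.
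B\"uchi conditions use the priorities $1,2$, and co-B\"uchi conditions use $0,1$.

\begin{definition}[Almost-sure and positive winning]
A player \emph{wins almost-surely} if some strategy of this player wins with probability $1$ against every strategy of the opponent.
A player \emph{wins positively} if some strategy of this player wins with non-zero probability against every strategy of the opponent.
\end{definition}

\section{One-sided games and finite memory}

\subsection{Removing the delay of player $2$}

Call a game \emph{one-sided} if player $2$ is told every record immediately, player $1$ receives only her signals, and her signal determines the priority of the new state.
We then write $p(c,l\mid k,i,j)$ for the transition probabilities.

\begin{proposition}\label{prop:shift}
From a game with delay one can compute a one-sided game, using no new priority, such that player $1$ wins almost-surely (or almost-surely with finite memory) in one game if and only if she does in the other. The same holds for positive winning by player $2$.
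\end{proposition}

\begin{proof}
A \emph{prescription} for round $n$ maps the signals that player $2$ receives in the $\min(\delta,n-1)$ preceding rounds to an action.
In the new game he first chooses prescriptions for rounds $1,\dots,\delta$. Then in each round $n$ he chooses a prescription for round $n+\delta$.
The state stores the original state, the pending prescriptions and the last $\delta$ records, and his actions are computed from the prescriptions.
Player $1$ is told exactly what she was told before.
The priority of a state is that of the last original state announced to her, which only shifts the sequence of priorities.

Originally, player $2$ chooses his action for round $n+\delta$ knowing the records of rounds $1,\dots,n-1$ and his later signals.
He simulates an original strategy by drawing the entries of each prescription independently.
Conversely, he can run any strategy of the new game privately in the original game.
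Player $1$ has the same strategies in both games, and corresponding strategies induce the same distribution on original plays.
\end{proof}

\subsection{Staying safe with a uniform probability}

The next two propositions decide whether player $1$ can avoid a set of states with a probability bounded away from $0$.
This is stronger than avoiding it positively.

\begin{proposition}\label{prop:lex}
Let $X\subseteq\mathbb{R}^K$ be non-empty and compact, and let $M$ be the set of its lexicographic maxima, over all orderings of $K$.
For every $x\in X$ there is a non-empty $M(x)\subseteq M$ such that, for each $k\in K$, either $m(k)=x(k)$ for all $m\in M(x)$, or $m(k)>x(k)$ for some $m\in M(x)$.
\end{proposition}

\begin{proof}
Take a longest sequence of distinct coordinates $k_1,\dots,k_n$ such that each $x(k_s)$ is the maximum of $y(k_s)$ over the $y\in X$ that agree with $x$ on $k_1,\dots,k_{s-1}$.
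Let $M(x)$ consist of the lexicographic maxima for the orderings that begin with $k_1,\dots,k_n$.
They all agree with $x$ on these coordinates.
For any other coordinate $k$, the sequence cannot be extended by $k$. Hence an ordering that continues with $k$ gives $m(k)>x(k)$.
\end{proof}

\begin{proposition}\label{prop:safe}
Let $T$ be a set of absorbing states of a one-sided game.
From each state, one of the following holds, and one can decide which.
\begin{enumerate}
\item For some $q>0$, player $1$ has a finite-memory strategy that avoids $T$ with probability at least $q$ against every strategy.
\item For every $\varepsilon>0$, player $2$ has a strategy that reaches $T$ with probability at least $1-\varepsilon$ against every strategy.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{certificate} consists of a finite memory $M$, non-empty sets $I_m\subseteq I$ and $U(m,c)\subseteq M$, and a rank function $\rho:K\times M\to\NN$ that vanishes on $T\times M$.
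The successors of $(k,m)$ under $j$ are the pairs $(l,m')$ such that $p(c,l\mid k,i,j)>0$ and $m'\in U(m,c)$ for some $i\in I_m$ and some $c$.
We require, for every $j$ and whenever $\rho(k,m)>0$:
\begin{equation}\label{eq:rank}
\text{some successor has rank above $\rho(k,m)$, or all have rank $\rho(k,m)$.}
\end{equation}
Let player $1$ choose her action uniformly in $I_m$ and her next memory state uniformly in $U(m,c)$.
Let $a>0$ be a lower bound on the probability of each successor, and let $R$ be the largest rank.
By~\eqref{eq:rank}, the process equal to $a^{R-\rho}$ when $\rho>0$, and to $0$ otherwise, is a submartingale.
It is at most $1$ and vanishes on $T$. So case 1 holds at $k$, with $q=a^R$, whenever $\rho(k,m)>0$ for some $m$.

For a strategy $\sigma$ of player $1$, let $x^\sigma(k)$ be the infimum, over the strategies of player $2$, of the probability of avoiding $T$ from $k$.
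This is an infimum of finite-horizon probabilities, so it is upper semicontinuous on the compact space of strategies $\sigma$.
Hence
\[
X=\{x\in[0,1]^K\mid x\le x^\sigma\text{ for some }\sigma\}
\]
is compact. Take $M$ as in Proposition~\ref{prop:lex}.
For $m\in M$ choose $\sigma$ with $m\le x^\sigma$. Let $\xi$ be its first mixed action and $\sigma_c$ its continuation after the signal $c$.
Since player $2$ sees $c$ and $l$, for all $k$ and $j$ we have
\begin{equation}\label{eq:sub}
m(k)\le\sum_{i,c,l}\xi(i)\,p(c,l\mid k,i,j)\,x^{\sigma_c}(l)\enspace.
\end{equation}
Let $I_m$ be the support of $\xi$, let $U(m,c)=M(x^{\sigma_c})$, and let $\rho(k,m)=m(k)$.

Suppose that no successor of $(k,m)$ under $j$ has a larger rank.
By Proposition~\ref{prop:lex}, $x^{\sigma_c}(l)\le m(k)$ in every term of~\eqref{eq:sub} that has positive probability. So equality holds in all these terms.
By Proposition~\ref{prop:lex} again, all successors have rank $m(k)$.
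This proves~\eqref{eq:rank}. Renumbering the ranks in order, with $0$ fixed, gives a certificate with $|M|\le|K|!$ and ranks at most $|K||M|$.
If $x^\sigma(k)>0$ for some $\sigma$, an ordering that begins with $k$ gives an $m$ with $\rho(k,m)>0$.

Otherwise, the probability of avoiding $T$ for $n$ rounds that player $1$ can guarantee from $k$ tends to $0$, because a limit point of optimal $n$-round strategies guarantees the limit.
The minimax theorem for finite games then gives case 2.
The two cases exclude each other, and they are told apart by enumerating the certificates of the above size.
\end{proof}

\section{Determinacy and decidability results}

\begin{theorem}[Priorities $0,1,2$]\label{theo:dec}
In every game with delay whose priorities lie in $\{0,1,2\}$, either player $1$ wins almost-surely with finite memory or player $2$ wins positively.
One can decide which case holds.
\end{theorem}

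Exchanging the players shows that positive winning for player $1$ is decidable for priorities in $\{1,2,3\}$, and in particular for B\"uchi and co-B\"uchi conditions.

By Proposition~\ref{prop:shift} we may assume that the game is one-sided.
The idea is to discard beliefs of player $1$ from which player $2$ can force priority $1$ again and again, with a vanishing risk each time.
Player $1$ must avoid those beliefs. This restricts her actions and may cause further beliefs to be discarded.

The belief of player $1$ starts as the singleton of the initial state. On a signal $c$ that carries her action $i$, it changes from $L$ to
\[
\BB(L,c)=\{l\mid p(c,l\mid k,i,j)>0\text{ for some }k\in L,\ j\in J\}\enspace.
\]
Let $\LL$ be a family of non-empty subsets of $K$.
An action is \emph{safe} at $L$ if every non-empty $\BB(L,c)$, for $c$ carrying this action, belongs to $\LL$.
The family is \emph{closed} if each of its members has a safe action.

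For a closed $\LL$, consider the one-sided game on \emph{positions} $(k,L)$ with $k\in L\in\LL$, in which an unsafe action is replaced by a fixed safe one.
A \emph{phase} lasts at least one round and ends as soon as a state of priority $1$ or $2$ is entered.
For a set $Y$ of positions, let $\Psi(Y)$ be the set of positions from which player $2$ can make the phase end in $Y$ with priority $1$, with probability arbitrarily close to $1$.
After adding two absorbing states for the possible ends of the phase, Proposition~\ref{prop:safe} computes $\Psi(Y)$.
Let $Y_0$ be the set of all positions and let $Y_{n+1}=\Psi(Y_n)$.
This sequence decreases to a fixed point $Y(\LL)$.

\begin{proposition}\label{prop:phase}
Let $\LL$ be closed.
If $Y(\LL)$ is empty, player $1$ wins almost-surely with finite memory from every belief in $\LL$.
From a position in $Y(\LL)$, player $2$ has a strategy that wins with probability at least $\frac12$ against every strategy that uses only safe actions.
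\end{proposition}

\begin{proof}
Suppose $Y(\LL)$ is empty, and say that the positions in $Y_n\setminus Y_{n+1}$ have height $n$.
Proposition~\ref{prop:safe} gives a $q>0$ and, for each position, a finite-memory strategy with the following property. With probability at least $q$, the phase never ends, or ends with priority $2$, or ends at a smaller height.
Player $1$ knows her belief $L$ and sees when phases end.
At the start of each phase she guesses $k\in L$ uniformly and uses the strategy for $(k,L)$.

Let $N$ be the number of heights. Whatever the past, with probability at least $(q/|K|)^N$ one of the next $N$ phases never ends or ends with priority $2$.
So almost-surely either some phase lasts forever or priority $2$ occurs infinitely often. She wins in both cases.

From $Y(\LL)$, player $2$ plays the $n$-th phase so that it ends in $Y(\LL)$ with priority $1$, except with probability $2^{-n-1}$.
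With probability at least $\frac12$ he succeeds in every phase, and then he wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dec}]
Let $\LL_0$ be the family of all non-empty subsets of $K$.
If $\LL_n$ is not closed, obtain $\LL_{n+1}$ by removing the members that have no safe action.
If it is closed, remove instead every $L$ such that $(k,L)\in Y(\LL_n)$ for some $k$.
The sequence is computable and stabilizes at a closed family $\LL_\infty$ with $Y(\LL_\infty)$ empty.
If the initial belief is in $\LL_\infty$, player $1$ wins by Proposition~\ref{prop:phase}.

Now let $\tau$ be the following strategy of player $2$.
He plays uniformly at random. Before each round, with probability $\frac12$, he picks at random one of the finitely many closed families $\LL_n$.
If the current position is in $Y(\LL_n)$, he switches forever to the strategy of Proposition~\ref{prop:phase}.

Suppose that $\sigma$ wins with probability $1$ against $\tau$.
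Call a belief \emph{reachable} if it has positive probability when $\sigma$ faces the uniform strategy.
We show by induction on $n$ that all reachable beliefs are in $\LL_n$.
Against the uniform strategy, every state of the current belief has positive conditional probability, and so does every signal compatible with the belief and the action.
Moreover, any history that is possible against some strategy is possible against the uniform one.
So if the claim holds for $n$, then $\sigma$ only uses actions that are safe for $\LL_n$, and every reachable belief has a safe action.
If a reachable $L$ had $(k,L)\in Y(\LL_n)$, then with positive probability $\tau$ would switch at $(k,L)$ and go on to win, a contradiction.
This proves the claim for $n+1$.

In particular the initial belief is in $\LL_\infty$.
Hence, when it is not, $\tau$ wins positively.
\end{proof}

\section{Undecidability results}

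Fix $r\ge1$. We consider sentences
\begin{equation}\label{eq:sentence}
\forall x_r\,\exists y_r\cdots\forall x_1\,\exists y_1\quad \mathcal{M}\text{ does not halt on }(x_r,y_r,\dots,x_1,y_1)\enspace,
\end{equation}
where $\mathcal{M}$ is a deterministic counter machine whose input is placed in some of its counters, the others starting at $0$.
Its instructions are increments, decrements (applied only to positive counters), zero tests, and halt.
Counter machines are Turing complete~\cite{minsky}, so the truth of such sentences is $\Pi^0_{2r+1}$-complete.

\begin{theorem}[One round of delay]\label{theo:undec}
From a sentence~\eqref{eq:sentence} one can compute a bare game with delay $1$ and priorities in $\{0,\dots,2r+1\}$ such that:
\begin{itemize}
\item if the sentence is true, player $1$ wins almost-surely;
\item if it is false, then for every $\varepsilon>0$ player $2$ has a strategy that wins with probability at least $1-\varepsilon$ against every strategy.
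\end{itemize}
Hence almost-sure winning is $\Pi^0_{2r+1}$-hard for priorities $0,\dots,2r+1$, and positive winning is $\Sigma^0_{2r+1}$-hard for priorities $1,\dots,2r+2$.
Without a bound on priorities, first-order arithmetic reduces to both problems, and to telling games of value $0$ from games of value $1$.
\end{theorem}

The intuition is as follows.
Because player $1$ is late, player $2$ can compare the probabilities of two actions that she plays in \emph{consecutive} rounds, without her noticing in time.
He can thus force her to carry a vector of small probabilities along the play, subject to linear inequalities.
A parity condition cannot see the constants in these inequalities. It only sees whether a ratio stays bounded or tends to $0$.
We therefore encode an integer $n$ by the $n$-fold iterated logarithm of a huge number, a code that constant factors do not disturb.

\subsection{Systems of inequalities}

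Given real parameters $\lambda_1,\dots,\lambda_{2r+1}\ge2$, an inequality \emph{of kind $i$} between $x$ and $y$ means
\[
x\le\lambda_i\,y\quad\text{if $i$ is odd},\qquad\qquad \lambda_i\,x\le y\quad\text{if $i$ is even}\enspace.
\]
We write $x\lesssim y$ for kind $2r+1$. For $1\le s\le r$ we write $x\ll_s y$ for kind $2s$ and $x\sqsubseteq_s y$ for kind $2s-1$, and we omit the index when $s=1$.

\begin{definition}[Systems]
A \emph{system} has finitely many \emph{predicates}. Each has finitely many formal arguments, local variables, inequalities and calls.
An inequality has a kind, one variable on its left, and a possibly empty sum of other variables on its right.
A call names a predicate and lists variables of the caller as its arguments.
There is one exceptional predicate, $\Start$, which is never called. It has a single variable $b$ and the single inequality $1-b\sqsubseteq b$.

Unfolding the calls from $\Start$ gives a tree, in which each node has its own copy of its variables.
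The \emph{constraints} of a node are the inequalities of its predicate, together with $x\lesssim z$ and $z\lesssim x$ for each formal argument $x$ and the variable $z$ of the parent that is passed to it.
A \emph{solution} gives all variables in the tree values in $[0,1]$ that satisfy all constraints.
\end{definition}

Theorem~\ref{theo:undec} follows from two propositions, which use the following properties of a system:
\begin{itemize}
\item[(T)] for $\lambda_{2r+1}=2$: $\ \forall\lambda_{2r}\,\exists\lambda_{2r-1}\cdots\forall\lambda_2\,\exists\lambda_1$ there is a solution;
\item[(F)] $\forall\lambda_{2r+1}\,\exists\lambda_{2r}\,\forall\lambda_{2r-1}\cdots\exists\lambda_2\,\forall\lambda_1$ there is no solution.
\end{itemize}

\subsection{From systems to games}

\begin{proposition}\label{prop:game}
From a system one can compute a bare game with delay $1$ and priorities in $\{0,\dots,2r+1\}$ with the following properties.
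Under (T), player $1$ wins almost-surely.
Under (F), for every $\varepsilon>0$, player $2$ has a strategy that wins with probability at least $1-\varepsilon$ against every strategy.
\end{proposition}

\begin{proof}
The game is a sequence of \emph{attempts}, whose rounds are numbered $0,1,2,\dots$
During an attempt, player $2$ walks down a branch $\nu_1,\nu_2,\dots$ from the root $\nu_1$.
\begin{itemize}
\item In round $t$, player $2$ either chooses a child $\nu_{t+2}$ of $\nu_{t+1}$, or \emph{tests} a constraint of $\nu_{t+1}$. An unavailable action is read as a fixed available one.
\item Player $1$ plays either $*$ or the name of a variable. Her action in round $0$ counts as $*$. If the first name she plays in the attempt comes in round $t$, then the variable of $\nu_t$ with that name, if there is one, \emph{fires}.
\item If $t$ is the first round in which player $2$ tests or player $1$ plays a name, then round $t+1$ is the last round of the attempt. The action of player $2$ in that round is ignored.
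\end{itemize}
At most one variable fires in an attempt.
Suppose a constraint of kind $i$ was tested.
The \emph{outcome} is the odd number among $i$ and $i+1$ if its left variable fired, and the even one if a variable on its right fired.
For the constraint $1-b\sqsubseteq b$, the outcome is $2$ if $b$ fired and $1$ otherwise.
In all other cases the outcome is $0$.

Outcome $2r+2$ leads to an absorbing state of priority $0$.
After any other outcome, the play spends one round in a state whose priority is that outcome, and a new attempt starts.
All remaining states have priority $0$.
The state only has to remember the call that created the current node, or the pending test and what has fired. So the game is finite and bare.

In round $t$, player $1$ knows the actions of player $2$ up to round $t-2$. She therefore knows $\nu_t$, but not whether he tested in round $t-1$.
Both players know the outcome of an attempt when the next one starts.
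We write $N_o$ for the number of earlier attempts with outcome $o$.
We use repeatedly that at most one outcome $o$ occurs while $N_o$ has a given value.

\medskip
\emph{Suppose (T).}
At the start of each attempt, player $1$ sets $\lambda_e=2^{1+N_e}$ for even $e$.
She chooses each odd-indexed parameter as a function of the even-indexed parameters above it, according to (T), and takes a solution.

Let $\theta=1/(4v)$, where $v$ is the number of variable names. Multiply the values at depth $t$ by $\theta^t$, the root having depth $1$.
Only constraints of kind $2r+1$ link different nodes.
So we get a solution $w$ once $\lambda_{2r+1}$ is replaced by $2/\theta$ and, for the sake of the root, $\lambda_1$ by $(1+\lambda_1)/\theta$.
The values along any branch now sum to less than $1$.
As long as she has played only $*$, she plays $x$ in round $t\ge1$ with probability $w(\nu_t,x)/S_t$, where
\[
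S_t=1-\sum_{1\le u<t}\ \sum_x w(\nu_u,x)\enspace.
\]

Condition on the history before a round $t$ of a running attempt, and on player $2$ starting a test in that round.
Each variable of $\nu_t$ or $\nu_{t+1}$ then fires with probability equal to its value divided by $S_t$.
Since the tested constraint holds, the conditional probabilities $P_o$ of the outcomes satisfy, for every odd $o$,
\begin{equation}\label{eq:T}
P_o\le\lambda_oP_{o+1}+P_{o-1}/\lambda_{o-1}\enspace,
\end{equation}
the last term being absent for $o=1$.
Summed over all tests, the last term has expectation at most $\sum_{n\ge0}2^{-1-n}=1$.
The parameter $\lambda_o$ depends only on the vector of the $N_e$ with $e>o$ even.
So while this vector has a given value, the expected number of outcomes $o$ is at most $\lambda_o+1$.
Almost-surely, then, if $o$ occurs infinitely often, so does some even $e>o$.
Player $1$ wins all such plays. She also wins those that are absorbed or that contain an infinite attempt.

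\medskip
\emph{Suppose (F).}
Fix a strategy of player $1$ and the history before an attempt.
For a node $\nu$ of depth $t$, let $w(\nu,x)$ be the probability that she plays $*$ in rounds $1,\dots,t-1$ and $x$ in round $t$, when player $2$ walks to $\nu$.
By the delay, this does not depend on what he does after choosing $\nu$.
A \emph{plan} consists in walking to a node and testing one of its constraints.
Under a plan, each variable of that constraint fires with probability given by $w$.

Fix parameters for which there is no solution, and let $c_o=\lambda_1\cdots\lambda_{o-1}$.
Give an outcome $o\ge1$ the score $c_o$ if $o$ is odd and $-c_o$ if $o$ is even. Give outcome $0$ the score $0$.
For a constraint of kind $i$ whose sides have values $x$ and $y$ under $w$, the expected score of the plan is $c_i(x-\lambda_iy)$ if $i$ is odd and $c_i(\lambda_ix-y)$ if $i$ is even.
It is affine in $w$, and positive exactly when $w$ violates the constraint.

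By compactness, some finite set of constraints already has no solution.
Apply the minimax theorem to the simplex over the corresponding plans and the cube of values of their variables.
It gives a distribution over these plans and a $\mu>0$ such that, whatever player $1$ does, the probabilities $P_o$ of the outcomes satisfy
\begin{equation}\label{eq:F}
\sum_{o\text{ odd}}c_oP_o\ \ge\ \mu+\sum_{e\ge2\text{ even}}c_eP_e\enspace.
\end{equation}

Fix a large integer $n_0$.
At the start of each attempt, player $2$ sets $\lambda_o=2^{n_0+N_o}$ for odd $o$.
He chooses each even-indexed parameter as a function of the odd-indexed parameters above it, according to (F), and draws a plan from the distribution just found.
Every attempt ends.
The parameters stay fixed until an odd outcome occurs. So by~\eqref{eq:F}, almost-surely the play is absorbed or has infinitely many odd outcomes.
Also by~\eqref{eq:F}, for even $e\ge2$,
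\[
P_e\le\sum_{o<e,\ o\text{ odd}}P_o/\lambda_o\ +\sum_{o>e,\ o\text{ odd}}\lambda_e\cdots\lambda_{o-1}\,P_o\enspace.
\]
Summed over all attempts, the first sum has expectation at most $(r+1)2^{1-n_0}$.
For $e=2r+2$ the second sum is empty, so this number bounds the probability of absorption.
For smaller $e$, the coefficients of the second sum depend only on the vector of the $N_o$ with $o>e$ odd.
So while this vector has a given value, the expected number of outcomes $e$ is finite.
Almost-surely, if $e$ occurs infinitely often, so does some odd $o>e$.
Thus player $2$ wins with probability at least $1-(r+1)2^{1-n_0}$.
\end{proof}

\subsection{From sentences to systems}

\begin{proposition}\label{prop:system}
From a sentence~\eqref{eq:sentence} one can compute a system that satisfies (T) if the sentence is true and (F) if it is false.
\end{proposition}

We first describe the system. Variables that are not formal arguments are local.
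Let $\ell(R)=\max(0,\log_2R)$ for $R\ge0$, and let $\ell^n$ be its $n$-th iterate. The function $\ell$ is non-decreasing and $\ell(R)\le R$.
A number $R$ is stored as a pair $(h^+,h^-)$ of variables, lying exponentially in $R$ above and below a base variable $b$.
The first predicate bounds $z$ by a rough geometric mean of $x$ and $y$. The other two replace $R$ by roughly $\ell(R)$ on each side of $b$.
\begin{align*}
\Mean(x,y,z):\quad& z\lesssim x+y,\quad x'\sqsubseteq x,\quad y'\ll y,\quad \Mean(x',y',z)\\
\Up(h,b,z):\quad& z\lesssim h,\quad z\sqsubseteq z',\quad \Mean(b,h,m),\quad \Up(m,b,z')\\
\Down(h,b,z):\quad& z\lesssim b,\quad z\lesssim u+v,\quad u\sqsubseteq h,\quad v\ll z',\\
&\Mean(h,b,m),\quad \Down(m,b,z')
\end{align*}
For pairs $h$ and $z$, the notation $\Next(h,b,z)$ abbreviates the two calls $\Up(h^+,b,z^+)$ and $\Down(h^-,b,z^-)$.
The notation $\Next^2(h,b,z)$ abbreviates $\Next(h,b,\tilde z)$ and $\Next(\tilde z,b,z)$, with a local pair $\tilde z$.

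Each counter $c$ of $\mathcal{M}$ has two \emph{registers}, $c$ and $\bar c$.
The \emph{level} of $c$ is twice the number of increments of the counter so far, counting those that create the input.
The level of $\bar c$ is twice the number of decrements, plus one.
So $c$ has the smaller level when the counter is zero, and $\bar c$ has the smaller level otherwise.

Below, $\mathbf{h}$ is a list with one pair $h_a$ for each register $a$, and $\mathbf{h}[a\leftarrow z]$ is this list with $h_a$ replaced by $z$.
Each instruction $q$ has a predicate $\Run_q(\mathbf{h},b)$.
\begin{itemize}
\item If $q$ increments or decrements $c$ and goes to $q'$, the predicate has the calls $\Next^2(h_a,b,z)$ and $\Run_{q'}(\mathbf{h}[a\leftarrow z],b)$, where $a=c$ for an increment and $a=\bar c$ for a decrement.
\item If $q$ goes to $q_1$ when $c$ is zero and to $q_2$ otherwise, it has the inequality $b\lesssim b_1+b_2$ and the calls
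\[
\Mean(h^-_{\bar c},h^+_c,b_1),\quad\Run_{q_1}(\mathbf{h},b_1),\quad\Mean(h^-_c,h^+_{\bar c},b_2),\quad\Run_{q_2}(\mathbf{h},b_2)\enspace.
\]
\item If $q$ halts, it has the inequality $b\lesssim0$.
\end{itemize}
Let $\Quant_0$ be the predicate of the initial instruction, and let $x_s,y_s$ also denote the input counters.
For $1\le s\le r$, the quantifiers are loops whose lengths are controlled by a budget $e$:
\begin{align*}
\Quant_s(\mathbf{h},b):\quad& e\ll_s b,\quad\All_s(\mathbf{h},e,b)\\
\All_s(\mathbf{h},e,b):\quad& b\lesssim e+b',\quad e'\sqsubseteq_s b',\quad\Next^2(h_{x_s},b',z),\\
&\All_s(\mathbf{h}[x_s\leftarrow z],e,b'),\quad\Some_s(\mathbf{h},e',b')\\
\Some_s(\mathbf{h},e,b):\quad& b\lesssim e,\quad e'\ll_s e,\quad b\lesssim b_1+b_2,\quad\Next^2(h_{y_s},b_1,z),\\
&\Some_s(\mathbf{h}[y_s\leftarrow z],e',b_1),\quad\Quant_{s-1}(\mathbf{h},b_2)
\end{align*}
Finally, $\Start$ calls $\Load(b,b)$, where
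\[
\Load(g,b):\quad g'\ll g,\quad\Load(g',b),\quad\Next((t,g),b,z),\quad\Quant_r(\mathbf{h},b)\enspace.
\]
Here $t$ is a local variable, and $h_c=(t,g)$ and $h_{\bar c}=z$ for every counter $c$.
In a chain of recursive calls of one predicate, we number the nodes from $0$.

\begin{proof}[Proof of Proposition~\ref{prop:system} for a true sentence]
Choose witnesses $y_s$ as functions of $x_r,\dots,x_s$.
Let $Y_s$ be the largest value of $y_s$ when $x_u\le\log_2\lambda_{2u}$ for all $u\ge s$.
For $s>1$ take $\lambda_{2s-1}=\lambda_{2s}^{Y_s+1}$.
Put $\beta=\lambda_2$. Choose $\varepsilon>0$ so small that $\varepsilon\le\lambda_{2s}^{-Y_s-2}$ for all $s$, and $\log_\beta(2^N/\varepsilon)\ge\ell(N)$ for all $N\in\NN$.
Take $\lambda_1=1/\varepsilon$, so that $\lambda_1\ge\beta^2$. These choices respect the order of quantifiers in (T).

We assign values from the root downwards. Arguments are passed unchanged unless stated otherwise.
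For each predicate we give a condition on its arguments, and local values that satisfy the inequalities and the conditions of all its calls.
For every predicate except $\Load$, a call whose last argument is $0$ is handled by setting all local variables to $0$.
Local variables that we do not mention are also $0$.

For $\Mean(x,y,z)$, the condition is that $z\le\sqrt{xy}$ or $x=1$. Take $x'=\min(1,\beta x)$ and $y'=y/\beta$.

For $\Up(h,b,z)$, the condition is $h=\beta^Rb$ and $z\le\beta^{\ell(R)}b$ with $R\ge0$. Take $m=\beta^{R/2}b$ and $z'=z/\beta$, and use $\ell(R)-1\le\ell(R/2)$.

For $\Down(h,b,z)$, the condition is $h=\beta^{-R}b$ and $z=\beta^{-\ell(R)}b$ with $R\ge0$.
If $R\ge2$, take $v=z$, $z'=\beta z$ and $m=\beta^{-R/2}b$.
If $R<2$, take $u=z$, which is at most $\beta^2h$.

In $\Start$ take $b=\varepsilon$.
At the $N$-th $\Load$ node take $b=2^{-N}\varepsilon$, $g=\beta^{-N}b$, $g'=g/\beta$ and $t=1$.
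Thus $g'$ and $b$ are halved when passed to the next $\Load$ node, which $\lambda_{2r+1}=2$ allows.
Let $P=\log_\beta(1/b)$, so that $P\ge\ell(N)$.
In the call of $\Quant_r$ and below it, we give a register of level $n$ the pair
\[
\bigl(\beta^{\ell^n(P)}b,\ \beta^{-\ell^n(N)}b\bigr)\enspace.
\]
By the conditions for $\Up$ and $\Down$, each $\Next$ can raise the level of such a pair by one.

In $\Quant_s$ take $e=b/\lambda_{2s}$.
At the $x$-th node of $\All_s$, if $e\ge b$, take $b'=0$.
Otherwise $x\le\log_2\lambda_{2s}$. Then take $b'=b$, pass $2e$ to the next $\All_s$ node, and take $e'=\lambda_{2s}^{y}b$, where $y\le Y_s$ is the witness for $x_s=x$.
In $\Some_s$ take $b_1=b$ and $e'=e/\lambda_{2s}$ at the first $y$ nodes, and take $b_2=b$ at the next one.
By the choice of $\varepsilon$, all these values lie in $[0,1]$.

Every call of $\Quant_0$ with $b>0$ now carries an input on which $\mathcal{M}$ does not halt, and we follow its run.
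At a zero test we give the value $b$ to the $b_i$ of the correct branch.
The corresponding call $\Mean(h_{a'}^-,h_a^+,b)$ involves registers $a$ and $a'$ with levels $n<n'$.
Since $\ell^n(P)\ge\ell^{n+1}(N)\ge\ell^{n'}(N)$, we have $h^-_{a'}h^+_a\ge b^2$, as required.
A halting instruction is only ever called with $b=0$. We have built a solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system} for a false sentence]
Choose values $x_s$ as functions of $y_r,\dots,y_{s+1}$ such that $\mathcal{M}$ halts whatever the $y_s$ are.
Put $\alpha=\lambda_{2r+1}$. Logarithms are to the base $\alpha$, with $\log0=-\infty$.
Let $X_s$ be the largest value of $x_s$ when $y_u\le\log\lambda_{2u-1}+3$ for all $u>s$, and take
\[
\lambda_{2s}=\alpha^{4X_s+5}\ \ge\ \alpha^5\enspace.
\]
This respects the order of quantifiers in (F).

Suppose there is a solution, and let $d=\max(1,\log\lambda_1)$.
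Passing an argument changes its logarithm by at most $1$, and $x\lesssim u+v$ implies $\max(u,v)\ge\alpha^{-2}x$.
Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the parameters $\lambda_i$.
An index $n$ refers to the $n$-th node of a chain.

\medskip
\emph{(A) If a node calls $\Mean(x,y,z)$ with $\log x\le A$, $\log y\le B$ and $A\le B$, then $\log z\le B-\eta(B-A)+7$, where $\eta=3/(d+5)\le\frac12$.}

Along the chain we have $\log x_n\le A+1+n(d+1)$, $\log y_n\le B+1-4n$ and $\log z_n\ge\log z-1-n$.
From $z_n\lesssim x_n+y_n$ we get
\[
\log z\le4+\max\bigl(A+n(d+2),\,B-3n\bigr)\enspace.
\]
Take $n=\lfloor(B-A)/(d+5)\rfloor$, for which the second term is the maximum.

\medskip
\emph{(B) If a node calls $\Up(h,b,z)$ with $b>0$ and $\log(h/b)\le R$, and $R$ is large, then $\log(z/b)\le O(\log R)$.}

By (A), a bound $\log(h_n/b_n)\le R'$ with $R'\ge0$ gives $\log(h_{n+1}/b_{n+1})\le(1-\eta)R'+9$.
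Hence $\log(h_n/b_n)\le(1-\eta)^nR+9/\eta$.
On the other hand, $\log(z_n/b_n)\ge\log(z/b)-2-n(d+2)$.
Use $z_n\lesssim h_n$ for the least $n$ such that $(1-\eta)^nR\le1$.

\medskip
\emph{(C) If a node calls $\Down(h,b,z)$ with $b>0$ and $\log(h/b)\le-R$, and $R$ is large, then $\log(z/b)\le-\Omega(\log R)$.}

Let $H$ be the largest integer with $\eta^HR\ge\sqrt R$, so that $H$ is of order $\log R$.
By (A), a bound $\log(h_n/b_n)\le-R'$ with $R'\ge0$ gives $\log(h_{n+1}/b_{n+1})\le-\eta R'+9$.
Hence, for $n\le H$,
\[
\log(h_n/b_n)\le18-\eta^nR\le18-\sqrt R\enspace.
\]
Suppose $\log(z/b)\ge-H/2$. We claim that $\log(z_n/b_n)\ge n-2-H/2$ for all $n\le H$.
This holds for $n=0$. If it holds for $n$, then $u_n\le\alpha^dh_n<\alpha^{-2}z_n$ because $R$ is large.
So $v_n\ge\alpha^{-2}z_n$, and $z'_n\ge\alpha^3z_n$.
After the arguments are passed, the ratio $z/b$ has still gained a factor $\alpha$, which proves the claim.
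For $n=H$ it contradicts $z_H\lesssim b_H$. So $\log(z/b)<-H/2$.

\medskip
We now follow a path that starts at the $N$-th $\Load$ node, for a large $N$. Put $R_n=\ell^n(N)$.
Say that a pair $h$ \emph{has level $n$} over the current base $b>0$ if
\[
\log(h^+/b)\le\kappa R_n\qquad\text{and}\qquad\log(h^-/b)\le-R_n/\kappa\enspace.
\]
The length of the path will be bounded independently of $N$.
At each step we may enlarge the constant $\kappa$, again independently of $N$. The number $N$ is chosen last, so that all the $R_n$ involved are as large as needed.
With this convention, passing arguments preserves levels, and so does replacing $b$ by a variable that is at least $\alpha^{-2}b$.
By (B) and (C), $\Next$ turns a pair of level $n$ into a pair of level $n+1$.

The root has $b\ge1/(1+\lambda_1)$.
So at the $N$-th $\Load$ node we have $\log b\ge-N-O(1)$, $t\le1$ and $\log(g/b)\le2-3N$.
Thus $(t,g)$ has level $0$, and in the call of $\Quant_r$ the pair of every register has the level of that register.
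We maintain this property along the path.

From $\Quant_s$, follow the chain of $\All_s$ nodes.
By induction, $\log(e_n/b_n)\le4n-4X_s-3\le-3$ for $n\le X_s$, because this bound forces $b'_n\ge\alpha^{-2}b_n$.
We go to node number $x_s$, which is at most $X_s$, and enter $\Some_s$ from there.

In the chain of $\Some_s$ nodes, go on as long as $b_1\ge b_2$.
The quantity $\log(e/b)$ starts at most at $\log\lambda_{2s-1}+2$ and drops by at least $1$ at each step. It stays at least $-1$, because $b\lesssim e$.
So $b_2>b_1$ at some node number $y_s\le\log\lambda_{2s-1}+3$, and there we enter $\Quant_{s-1}$.

We arrive at $\Quant_0$ with one of finitely many inputs, on each of which $\mathcal{M}$ halts. We follow its run.
Increments and decrements maintain the levels.
At a zero test, take the branch with the larger $b_i$, so that $b_i\ge\alpha^{-2}b$.
If this were the wrong branch, its call $\Mean(h^-_{a'},h^+_a,b_i)$ would involve registers $a$ and $a'$ with levels $n>n'$. Then (A) would give
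\[
0\le\kappa R_n-\eta R_{n'}/\kappa+7\enspace.
\]
This fails for large $N$, since $R_n\le\ell(R_{n'})$.
So the path follows the run, and it reaches a halting instruction with $b>0$. This contradicts $b\lesssim0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:undec}]
Compose Propositions~\ref{prop:system} and~\ref{prop:game}.
In the resulting game, player $2$ wins positively exactly when the sentence is false. Exchanging the players and adding $1$ to all priorities gives the statement on positive winning.
The construction is uniform in $r$, and every sentence of first-order arithmetic can be effectively put in the form~\eqref{eq:sentence} for some $r$.
\end{proof}

\section*{Conclusion}

Bounded delay is a restriction on two-sided partial observation under which B\"uchi and co-B\"uchi games are qualitatively determined and decidable in both winning modes.
For general parity conditions it does not help.
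One round of lag turns a decidable problem into one that is not even arithmetical.
The same holds if player $2$ has no delay at all, since the strategy of player $1$ in Proposition~\ref{prop:game} was analysed conditionally on the whole history.

Our classification is not complete.
Up to shifting by an even number, it leaves open almost-sure winning for two intervals of priorities, $\{1,2,3\}$ and $\{1,2,3,4\}$.
We have also not determined the exact complexity in Theorem~\ref{theo:dec}, or proved upper bounds that match Theorem~\ref{theo:undec}.

\end{document}
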